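\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{defrem}[proposition]{Definition and Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGl}{PGl}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\N}{\mathbb{N}}
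\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Simple connectedness of Hilbert scheme strata defined by bounding cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the strata of the Hilbert scheme of $\PP^n$ on which the Hilbert function is bounded from both sides and the cohomology of the ideal sheaf and of the structure sheaf is bounded from below. We prove that every non-empty stratum is connected and simply connected, in any characteristic. In particular, every non-empty Hilbert scheme of $\PP^n$ is simply connected. This extends a connectedness theorem of S.~Fumasoli and answers his question. The proof uses a sequence of additive group actions given by differential operators.
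\end{abstract}

\section{Introduction}
Let $K$ be a field, $n\geq1$ and $p\in\mathbb Q[t]$. A point $x$ of the Hilbert scheme $\Hilb^p_K$ of $\PP^n_K$ is given by an ideal sheaf $\cJ^{(x)}$ on $\PP^n_{\kappa(x)}$ whose quotient $\cF^{(x)}:=\cO/\cJ^{(x)}$ has Hilbert polynomial $p$. For $i\in\N$ and $m\in\Z$ put
$$h^i_x(m):=\dim_{\kappa(x)}H^i(\cF^{(x)}(m)),\qquad \bar h^i_x(m):=\dim_{\kappa(x)}H^i(\cJ^{(x)}(m)).$$
Thus $\bar h^0_x$ is the Hilbert function of the saturated ideal of $x$. Inequalities between functions are meant pointwise.

After R.~Hartshorne's proof that $\Hilb^p_K$ is connected \cite{H1966}, connectedness was established for the loci $\bar h^0_x\geq f$, $\bar h^0_x=f$ and $\bar h^0_x\leq f$ in work of G.~Gotzmann \cite{Go1988}, K.~Pardue \cite{P} and D.~Mall \cite{M}; see also I.~Peeva and M.~Stillman \cite{PS}. S.~Fumasoli \cite{F1,F2} brought in the higher cohomology. For $\Char K=0$, the main theorem of \cite{F1} gives the connectedness of the loci defined by lower bounds on the $\bar h^i_x$, with or without an equation $\bar h^0_x=f$. It does the same for lower bounds on the $h^i_x$, but only when $\bar h^0_x$ is fixed. The closing question of \cite{F1} asks whether this equation can be dropped, or replaced by $\bar h^0_x\geq f$.

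Less is known about fundamental groups. G.~Horrocks \cite{Ho} compared the connectedness and the algebraic fundamental group of a complete scheme with those of the fixed scheme of an additive group action. This applies to punctual Hilbert schemes, which are fixed schemes of unipotent groups in Grassmannians (J.~Fogarty \cite{Fo}). Gotzmann \cite{Go1990} proved simple connectedness for Hilbert schemes of curves over $\C$.

Our purpose is to treat all these loci at once, in any characteristic, and to determine their fundamental groups. Given functions $f_i,\bar f_i:\Z\to\N$ for $i\in\N$ and $g:\Z\to\N\cup\{\infty\}$, set
\begin{equation}\label{stratum}
Z:=\{x\in\Hilb^p_K\mid h^i_x\geq f_i\text{ and }\bar h^i_x\geq\bar f_i\ \ \forall\,i\in\N,\quad \bar h^0_x\leq g\}.
\end{equation}
In Theorem \ref{main} we prove:

\medskip\noindent
\emph{If $Z\neq\emptyset$, then $Z$ is geometrically connected and its geometric \'etale fundamental group is trivial. If $K=\C$, then $Z(\C)$ is simply connected.}

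\medskip
This contains the main theorem of \cite{F1} and answers its question affirmatively. It also yields the simple connectedness of $\Hilb^p_K$ for arbitrary $p$, and the proof gives the same for standard graded Hilbert schemes (Corollary \ref{cor}). We know of no earlier proof of these two special cases. We have not been able to consult Gotzmann's Habilitationsschrift \cite{Go1993}, which concerns the topology of the strata defined by the Hilbert function alone.

The result is sharp in two respects. Over $\C$, the group $\pi_2(Z)$ is non-zero unless $Z$ is a point (Remark \ref{pi2}). Moreover, for each $i\geq1$, allowing an upper bound on $\bar h^i_x$ produces disconnected strata (Examples \ref{ex1} and \ref{ex2}).

\medskip
\emph{Sketch of the proof:} Gr\"obner deformations and distractions move one ideal at a time. To control loops we need deformations of whole families, and we obtain them from group actions.

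A point of $\Hilb^p_K$ is a subspace $V$ of the space of forms of a large degree $d$. A differential operator $\theta$ of higher order does not map ideals to ideals. We order a suitable set of such operators so that $1+t\theta$ does map ideals to ideals, provided these are invariant under all earlier operators. This defines an action of $\Ga$ on the locus of such ideals (Proposition \ref{action}). The action preserves all cohomological Hilbert functions, because in positive characteristic $\theta$ is linear over a Frobenius power of the polynomial ring (Proposition \ref{cohomology}). By Horrocks' principle we may pass to the fixed points and continue with the next operator.

We apply this procedure to a projective subset $Y\subset Z$, the core of $Z$. After finitely many steps we reach an explicit subvariety of a Grassmannian, whose simple connectedness is a combinatorial matter (Proposition \ref{W}). Finally we show that a covering of $Z$ which is trivial over $Y$ is trivial (Proposition \ref{coretoZ}).

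The operators $1+t\theta$ play the role of the distractions of \cite{H1966,P}, which E.~Sbarra \cite{S} used to bound local cohomology in any characteristic. The exchanges of monomials in section \ref{secstable} are of the kind used in \cite{M,PS}. Replacing $Z$ by a projective attracting set is in the spirit of B.~Totaro \cite{T}.

\section{Preliminaries}
We first fix our notation for monomials. Then we collect what we need about coverings and about actions of solvable groups.

\subsection{Notations and definitions}
\begin{convention}
Except in Theorem \ref{main}, the field $K$ is algebraically closed. Subsets of schemes carry the reduced structure, and points are closed points.

A \emph{covering} is either a finite \'etale covering or, if $K=\C$, a topological covering of the space of complex points, of arbitrary degree. We fix one of these two meanings and write $\pi_1$ for the corresponding fundamental group. A scheme is \emph{$1$-connected} if it is non-empty and connected and all its coverings are trivial.
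\end{convention}

\begin{notation}
Let $S:=K[X_0,\dots,X_n]$ and $R:=K[X_0,\dots,X_{n-1}]$. Fix an integer $d\geq2$. Let $\TT$ be the set of monomials of degree $d$ in $S$, and let $>$ be the lexicographic order with $X_0>\dots>X_n$. We write $\langle A\rangle$ for the linear span of a set $A$ and $\langle A\rangle_S$ for the ideal it generates. For a subspace $V\subset S_d$, let $\supp V\subset\TT$ be the set of monomials occurring in some element of $V$.

The \emph{level} of $u\in\TT$ is $e(u):=d-\deg_{X_n}u$. For $0\leq j\leq d$ let $F_j$ and $F^j$ be the spans of the monomials of level $\leq j$ and $>j$, respectively. Thus $F_j=X_n^{d-j}S_j$, and $F^j$ is the part of degree $d$ of $\langle R_1\rangle_S^{j+1}$. Put
$$\phi_V(j):=\dim(V\cap F_j),\qquad\psi_V(j):=\dim V-\dim(V\cap F^j).$$
Then $\phi_V\leq\psi_V$. For given functions $\alpha$ and $\beta$, the conditions $\phi_V\geq\alpha$ and $\psi_V\leq\beta$ are closed on each Grassmannian of $S_d$.
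\end{notation}

\subsection{Coverings and solvable groups}
\begin{remark}\label{facts}
The following facts hold for both kinds of coverings.

A) For a connected variety $B$ we have $\pi_1(B\times\PP^N)\cong\pi_1(B)$. If $U$ is a non-empty open subset of a normal irreducible variety $X$, then $\pi_1(U)\to\pi_1(X)$ is onto. It is bijective if $X$ is smooth and $X\setminus U$ has codimension at least two. (For the \'etale case see \cite[Exp.~V, X, XI]{SGA1}.)

B) Let $X\subset\PP^N$ be closed and irreducible of dimension at least two. Let $H$ be a hypersurface which contains the singular locus of $X$, but not $X$. Then the preimage of $X\cap H$ in any connected covering of $X$ is connected. In the topological case this is the Lefschetz theorem \cite[Theorem 7.4]{Mi}, applied after a Veronese embedding. In the \'etale case the irreducible components of the covering meet only over $H$, and one applies to their normalizations the connectedness of ample divisors \cite[III.7.9]{H}.
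\end{remark}

The next two statements follow the idea of Horrocks \cite{Ho}. We include proofs because we need them in any characteristic and for infinite coverings.

\begin{lemma}\label{curve}
Let a connected solvable linear algebraic group $G$ act on a non-empty connected projective scheme $X$. Then there is a connected $G$-invariant closed subset $C\subset X$ of dimension at most one such that $\pi_1(C)\to\pi_1(X)$ is onto.
\end{lemma}

\begin{proof}
Call a non-empty closed subset $C\subset X$ \emph{large} if its preimage in each connected covering of $X$ is connected. Equivalently, $C$ is connected and $\pi_1(C)\to\pi_1(X)$ is onto.

Suppose that a large set $C$ has an irreducible component $C_1$ of dimension at least two. Choose a hypersurface $H\not\supset C_1$ containing the singular locus of $C_1$ and all other components of $C$. By Remark \ref{facts}~B), $C\cap H$ is large. By Noetherian induction there is a large set $C$ of dimension at most one. All its translates under $G$ are large.

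By Borel's fixed point theorem, the closure of the orbit of $C$ in the Hilbert scheme of $X$ contains a fixed point $C_0$. So there is a flat family over a smooth connected curve with special member $C_0$, whose other members are translates of $C$. In a connected finite covering of $X$, the preimages form a flat projective family with connected general member. Hence the preimage of $C_0$ is connected \cite[III, Ex.~11.4]{H}. This settles the \'etale case, and it shows in either case that $C_0$ is connected. In the topological case, $C_0$ is a deformation retract of a neighbourhood. This neighbourhood contains a translate of $C$, so $\pi_1(C_0)\to\pi_1(X)$ is onto.
\end{proof}

\begin{corollary}\label{horrocks}
Let $\Ga$ act on a non-empty projective scheme $X$. Then $X^{\Ga}\neq\emptyset$. If $X^{\Ga}$ is $1$-connected, then so is $X$.
\end{corollary}

\begin{proof}
Each connected component of $X$ contains a fixed point. Assume that $X^{\Ga}$ is $1$-connected. Then $X$ is connected, and we choose $C$ as in Lemma \ref{curve}.

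Let $C_1$ be an irreducible component of $C$ which is not pointwise fixed. It consists of an orbit isomorphic to $\mathbb A^1$ and of one fixed point. Its normalization $\PP^1\to C_1$ is bijective, so $C_1$ is $1$-connected. It can meet the other components only at its fixed point. Hence $C^{\Ga}$ is connected and $\pi_1(C^{\Ga})\to\pi_1(X)$ is still onto. This map factors through $\pi_1(X^{\Ga})=1$.
\end{proof}

\section{Stable subspaces and differential operators}
In section \ref{secstable} we introduce a class of subspaces of $S_d$ and show that certain varieties of such subspaces are $1$-connected. In section \ref{secop} we characterize these subspaces as the invariant subspaces of a set of differential operators. In section \ref{secaction} we turn these operators into group actions.

\subsection{Stable subspaces}\label{secstable}
\begin{defrem}\label{defstable}
Define a partial order on $\TT$ by
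$$v\succ u\ :\Longleftrightarrow\ v>u\text{ and }e(v)\geq e(u).$$
The words \emph{minimal}, \emph{maximal}, \emph{comparable} and \emph{upper set} refer to $\succ$. Monomials of equal level are comparable. If $e(u)<e(v)$, then $u$ and $v$ are incomparable if and only if $u>v$.

We call a subspace $V\subset S_d$ \emph{stable} if $u\in\supp V$ and $v\succ u$ imply $v\in V$. In this case $\supp V$ is an upper set, and $V$ contains all its non-minimal elements. Conversely, let $A_1$ be an upper set and let $A_0$ arise from $A_1$ by deleting some minimal elements. Then every $V$ with $\langle A_0\rangle\subset V\subset\langle A_1\rangle$ is stable. In particular, stability is a closed condition on each Grassmannian.
\end{defrem}

\begin{proposition}\label{W}
Let $N\in\N$ and $\alpha,\beta:\{0,\dots,d\}\to\Z$. Then the projective scheme
$$W(N,\alpha,\beta):=\{V\subset S_d\mid V\text{ is stable},\ \dim V=N,\ \phi_V\geq\alpha,\ \psi_V\leq\beta\}$$
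is empty or $1$-connected.
\end{proposition}

\begin{proof}
Assume that $W:=W(N,\alpha,\beta)\neq\emptyset$. Let $T:=\mathbb G_m^{d+1}$ act on $S_d$, the $e$th factor scaling the monomials of level $e$. It preserves $W$. A fixed point in $W$ is the sum of its components of the various levels. Being stable, it is spanned by an upper set $A$. We call such an $A$ a \emph{vertex} and write $\phi_A:=\phi_{\langle A\rangle}=\psi_{\langle A\rangle}$.

For any $V$, the associated graded spaces of $V$ with respect to $F_\bullet$ and $F^\bullet$ are fixed points in the closure of $TV$. Their functions $\phi$ are $\phi_V$ and $\psi_V$. Therefore:
\begin{itemize}
\item[$(*)$] A closed $T$-invariant set of stable subspaces lies in $W$ as soon as its fixed points do.
\end{itemize}

\emph{Step 1: Arrows.} Let $A$ and $A'=(A\setminus\{v\})\cup\{u\}$ be different vertices. Then $u$ and $v$ are minimal in $A\cup A'$, so they have different levels. By $(*)$, the line formed by the $N$-dimensional spaces between $\langle A\cap A'\rangle$ and $\langle A\cup A'\rangle$ lies in $W$. If $e(u)<e(v)$, we call this line an \emph{arrow} from $A$ to $A'$ and denote it by $(u,v)$. Then $\phi_{A'}-\phi_A$ is the indicator function of the interval $[e(u),e(v))$, so there are no directed cycles. A pair $(u,v)$ is an arrow starting at the vertex $A$ if and only if
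\begin{enumerate}
\item[(i)] $u$ is maximal in $\TT\setminus A$ and $v$ is minimal in $A$,
\item[(ii)] $e(u)<e(v)$ and $u>v$,
\item[(iii)] $\phi_A<\beta$ on $[e(u),e(v))$.
\end{enumerate}

Every one-dimensional orbit in $W$ is dense in an arrow. Indeed, write $V\in W$ in reduced echelon form. The rows which are not monomials involve only minimal elements of $\supp V$, and these have pairwise different levels. So two different non-zero entries outside the pivots are scaled by independent characters of $T$. If the orbit of $V$ is a curve, there is therefore exactly one such entry.

\emph{Step 2: There is exactly one vertex at which no arrow starts.} Let $A\neq E$ be vertices. Their parts $A_e$, $E_e$ of level $e$ are lexicographic segments of that level, so one of them contains the other. Hence $\phi_A\neq\phi_E$, and we may assume that $\phi_E(j)>\phi_A(j)$ for some $j$. It suffices to find an arrow starting at $A$.

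Let $[k_0,l_0)$ be a maximal interval on which $\phi_E>\phi_A$. Then $l_0\leq d$, since $\phi_E(d)=\phi_A(d)$. Moreover $E_{k_0}\supsetneq A_{k_0}$ and $E_{l_0}\subsetneq A_{l_0}$. So there are $k_0\leq k<l\leq l_0$ with
$$E_k\supsetneq A_k,\qquad E_l\subsetneq A_l,\qquad E_e=A_e\text{ for }k<e<l.$$
Let $u$ be the largest element of $E_k\setminus A_k$ and $v$ the smallest element of $A_l\setminus E_l$. Condition (iii) holds because $\phi_E\leq\beta$. Since $u\in E$ and $v\notin E$, we have $v\not\succ u$, which gives (ii).

Let $w\succ u$, so that $w\in E$. If $e(w)\leq l$, then $w\in A$ by the choice of $k$, $l$ and $u$. If $e(w)>l$, then $w\succ v$, and again $w\in A$. Now let $w\prec v$, so that $w\notin E$. If $e(w)\geq k$, then $w\notin A$ by the choice of $k$, $l$ and $v$. If $e(w)<k$, then $w\prec u$, and again $w\notin A$. This proves (i).

So every vertex is joined by a directed path to one and the same vertex $\omega$. Each connected component of $W$ contains a vertex, hence $W$ is connected.

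\emph{Step 3: Coverings are trivial over the union of the arrows.} Fix a covering of $W$. It is trivial over each arrow, so a directed path from $A$ to $\omega$ induces a bijection between the fibres over $A$ and $\omega$. We must show that this bijection does not depend on the path. By induction we may assume this for all vertices other than $A$ which can be reached from $A$. Then the bijection depends only on the first arrow of the path. Call two arrows $(u,v)$ and $(u',v')$ starting at $A$ \emph{equivalent} if they give the same bijection. We show that they always are.

\emph{Case 1: $v=v'$ and $u\neq u'$.} The monomials $u,u',v$ are minimal in the upper set $A\cup\{u,u'\}$. The $N$-dimensional spaces between $\langle A\setminus\{v\}\rangle$ and $\langle A\cup\{u,u'\}\rangle$ form a projective plane. Its fixed points are $A$ and the ends of the two arrows, so it lies in $W$ by $(*)$. It also contains an arrow joining these two ends. The covering is trivial over the plane, so the two arrows are equivalent.

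\emph{Case 2: $u=u'$ and $v\neq v'$.} Argue in the same way with the plane of spaces between $\langle A\setminus\{v,v'\}\rangle$ and $\langle A\cup\{u\}\rangle$.

\emph{Case 3: $e(v')<e(u)$.} As $v'\in A$ and $u\notin A$, we have $v'>u$. So $u'>v'>u>v$, the levels increase strictly along this sequence, and all four monomials are minimal in $A\cup\{u,u'\}$. The intervals in (iii) are disjoint, hence $(A\setminus\{v,v'\})\cup\{u,u'\}$ is a vertex. By $(*)$, the spaces
$$\langle A\setminus\{v,v'\}\rangle+K(su+tv)+K(s'u'+t'v')$$
form a surface $\PP^1\times\PP^1$ in $W$. It contains a square of arrows, and the covering is trivial over it. So the two arrows are equivalent.

In general we may assume that $e(u')\leq e(u)$ and, by Case 3, that $e(u)\leq e(v')$. By (i), $u$ and $u'$ are equal or incomparable, so $u'\geq u>v$. Moreover $[e(u'),e(v))$ is contained in $[e(u'),e(v'))\cup[e(u),e(v))$. Hence $(u',v)$ is an arrow starting at $A$. By Cases 1 and 2 it is equivalent to $(u,v)$ and to $(u',v')$.

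\emph{Step 4.} Apply Lemma \ref{curve} to the action of $T$ on $W$. The resulting set $C$ is a point or a union of arrows, so every covering of $W$ is trivial over $C$. Since $\pi_1(C)\to\pi_1(W)$ is onto, $W$ is $1$-connected.
\end{proof}

\subsection{Differential operators}\label{secop}
\begin{definition}
For $b\in\N^{n+1}$ define the divided derivative $\partial^{[b]}$ on $S$ by $\partial^{[b]}X^c:=\binom cb X^{c-b}$, where $\binom cb:=\prod_i\binom{c_i}{b_i}$. Let $\Theta$ be the set of operators
$$\theta=X_j^{\,r}\,X^a\,\partial^{[b]},$$
where $0\leq j<n$, the vectors $a,b\in\N^{n+1}$ are supported on $\{j+1,\dots,n\}$, and
$$r=|b|-|a|\geq1,\qquad a_n\leq b_n.$$
We call $j$ the \emph{index}, $r$ the \emph{shift} and $|b|$ the \emph{order} of $\theta$. If $a=0$, we call $\theta$ a \emph{translation operator}.
\end{definition}

Each $\theta\in\Theta$ preserves degrees. It sends a monomial to zero or to a multiple of a lexicographically larger one, without raising the degree in $X_n$. So $\theta$ is nilpotent on each $S_m$, and $\theta F^l\subset F^l$ for all $l$. Only finitely many elements of $\Theta$ have order at most $d$, and the others annihilate $S_d$.

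\begin{lemma}\label{ops}
Let $\theta,\theta'\in\Theta$, and let $j$ be the index of $\theta$.

a) If $\theta'$ has index $j$, then $\theta\theta'$ is a linear combination of elements of $\Theta$ of index $j$ whose shift is the sum of the two shifts. If $\theta'$ has index $>j$, then $\theta\theta'$ and $\theta'\theta$ are linear combinations of elements of $\Theta$ of index $j$.

b) Let $0\leq i\leq n$ and $[\theta,X_i]\neq0$. If $\theta$ is a translation operator, then $[\theta,X_i]=X_j\eta$, where $\eta$ is the identity or a translation operator of index $j$. Otherwise $[\theta,X_i]=X_l\eta$ for some $l$ and some $\eta\in\Theta$ with the same index and shift as $\theta$, but of smaller order.

c) A subspace $V\subset S_d$ is stable if and only if $\Theta V\subset V$.
\end{lemma}

\begin{proof}
a) The operators $X^a\partial^{[b]}$ in the variables $X_{j+1},\dots,X_n$ form a basis of an algebra. They commute with $X_j$ and are homogeneous of multidegree $a-b$. An element of $\Theta$ of index $>j$ is such an operator with $|a|=|b|$ and $a_n\leq b_n$. Both claims follow by adding multidegrees.

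b) Let $\eps_i$ be the $i$th unit vector. We have $b_i>0$ and $[\theta,X_i]=X_j^rX^a\partial^{[b-\eps_i]}$. This proves the claim if $a=0$. Otherwise let $l$ be the largest number with $a_l>0$, and put $\eta:=X_j^rX^{a-\eps_l}\partial^{[b-\eps_i]}$. If $a_n>0$, then $l=n$. So in any case $(a-\eps_l)_n\leq(b-\eps_i)_n$, and $\eta\in\Theta$.

c) Stable subspaces are invariant under $\Theta$ by the remarks preceding the lemma. Conversely, let $\Theta V\subset V$ and $f\in V$. Let $u$ be the smallest among the monomials of some given level occurring in $f$. It is enough to show that $V$ contains every $v\succ u$. We use descending induction on $v$ with respect to $>$.

Let $X_j$ be the first variable whose exponents in $u$ and $v$ differ. Then $j<n$, and we can write $u=u'X^b$ and $v=u'X_j^rX^a$, with $u'\in K[X_0,\dots,X_j]$ and $X_j^rX^a\partial^{[b]}\in\Theta$. Consider
$$E:=\sum_{c}(-1)^{|c|}\binom{b+c}{b}X_j^rX^{a+c}\partial^{[b+c]},$$
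where $c$ runs through the vectors supported on $\{j+1,\dots,n\}$ with $|c|\leq d$. This is a linear combination of elements of $\Theta$. For a monomial $X^m$ of degree at most $d$ in $X_{j+1},\dots,X_n$, the identity $\binom{b+c}{b}\binom{m}{b+c}=\binom mb\binom{m-b}{c}$ shows that $EX^m=X_j^rX^a$ if $m=b$, and $EX^m=0$ otherwise.

Hence $E$ sends each term $w'X^b$ of $f$ with $w'\in K[X_0,\dots,X_j]$ to $w'X_j^rX^a$, and it kills all other terms. The surviving terms have the level of $u$. So $Ef\in V$ is a non-zero multiple of $v$ plus a combination of larger monomials of the level of $v$. The latter lie in $V$ by induction, whence $v\in V$.
\end{proof}

\subsection{Actions of the additive group}\label{secaction}
\begin{notation}\label{order}
We order $\Theta$ totally, first by increasing index. Within one index the translation operators come first. The remaining operators of this index are ordered by decreasing shift and, for equal shift, by increasing order. Ties are broken arbitrarily. Let $\Sigma(\theta)$ be the set of elements preceding $\theta$.
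\end{notation}

\begin{proposition}\label{action}
Let $\theta\in\Theta$ be an operator which is not a translation operator, and put $\Sigma:=\Sigma(\theta)$. Let $V\subset S_d$ be a subspace with $\Sigma V\subset V$, and set $V_t:=(1+t\theta)V$ for $t\in K$. Then for all $s,t\in K$
$$\Sigma V_t\subset V_t,\qquad(1+s\theta)V_t=V_{s+t},\qquad\langle V_t\rangle_S=(1+t\theta)\langle V\rangle_S.$$
\end{proposition}

\begin{proof}
By Lemma \ref{ops}~a) and b) and the choice of the ordering we have
\begin{enumerate}
\item[(1)] $\theta\Sigma\cup\Sigma\theta\cup\{\theta^2\}\subset\langle\Sigma\rangle$,
\item[(2)] $[\eta,X_i]\in S_1\cdot(\Sigma\cup\{1\})$ for all $\eta\in\Sigma$ and all $i$,
\item[(3)] $[\theta,X_i]\in S_1\cdot\Sigma$ for all $i$.
\end{enumerate}
Put $\ia:=\langle V\rangle_S$. From (2) and $\eta(X_if)=X_i\eta f+[\eta,X_i]f$ we get $\Sigma\ia\subset\ia$ by induction on the degree. Now let
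$$\ic:=\{f\in\ia\mid\theta f\in\ia\}.$$
By (3), $\ic$ is a homogeneous ideal. By (1), it contains $\Sigma\ia$ and satisfies $\theta\ic\subset\ic$. Since $1+t\theta$ is bijective on each $S_m$, it follows that $\ic=(1+t\theta)\ic$ is contained in $\ib_t:=(1+t\theta)\ia$ for every $t$.

Let $f\in\ia$ and $\eta\in\Sigma$. Using (1) and (3) we obtain
\begin{align*}
X_i(1+t\theta)f&=(1+t\theta)X_if-t[\theta,X_i]f\in\ib_t+\ic=\ib_t,\\
\eta(1+t\theta)f&\in\langle\Sigma\ia\rangle\subset\ic\subset\ib_t,\\
(1+s\theta)(1+t\theta)f&=(1+(s+t)\theta)f+st\,\theta^2f\in\ib_{s+t}+\ic=\ib_{s+t}.
\end{align*}
In degree $d$, the last two lines give the first two claims. The first line shows that $\ib_t$ is an ideal, so $\langle V_t\rangle_S\subset\ib_t$. Thus the Hilbert function of $\langle V_t\rangle_S$ is at most that of $\langle V\rangle_S$. Replacing $(V,t)$ by $(V_t,-t)$ gives the opposite inequality, so $\langle V_t\rangle_S=\ib_t$.
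\end{proof}

\begin{proposition}\label{cohomology}
Let $\theta\in\Theta$ and $t\in K$. Let $\ia,\ib\subset S$ be homogeneous ideals with $\ib=(1+t\theta)\ia$. Then for all $i\in\N$ and $m\in\Z$
$$\dim H^i(\widetilde\ia(m))=\dim H^i(\widetilde\ib(m)),\qquad\dim H^i(\widetilde{S/\ia}(m))=\dim H^i(\widetilde{S/\ib}(m)).$$
\end{proposition}

\begin{proof}
First let $K$ be an arbitrary field of positive characteristic. Choose a power $Q$ of the characteristic exceeding the order of $\theta$. Then $\theta$ commutes with $X_0^Q,\dots,X_n^Q$. So $1+t\theta$ induces isomorphisms $\ia\cong\ib$ and $S/\ia\cong S/\ib$ of graded $K[X_0^Q,\dots,X_n^Q]$-modules. The cohomology groups in question are computed by the graded \v{C}ech complexes with respect to $X_0^Q,\dots,X_n^Q$, and the claim follows.

Now let $\Char K=0$, and fix $i$ and $m$. Let $O\subset K$ be a finitely generated $\Z$-algebra containing $t$ and the coefficients of homogeneous generators of $\ia$ and $\ib$. Let $\ia_O$ and $\ib_O$ be the ideals which these generate in $S_O:=O[X_0,\dots,X_n]$. After inverting an element of $O$ we may assume that $S_O/\ia_O$ and $S_O/\ib_O$ are flat over $O$. By semicontinuity we may also assume that the four dimensions are constant on the fibres over $\Spec O$.

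Flatness gives $\ia_O=\ia\cap S_O$ and $\ib_O=\ib\cap S_O$. As $1+t\theta$ is bijective on $S_O$, we get $\ib_O=(1+t\theta)\ia_O$. Reduce modulo a maximal ideal of $O$. The residue field is finite, so the first case applies.
\end{proof}

\section{Hilbert function strata}
We now fix a non-empty stratum $Z$ as in \eqref{stratum}. In section \ref{seccore} we define its core $Y$ and use the actions just constructed to show that $Y$ is $1$-connected. In section \ref{secpass} we pass from $Y$ to $Z$. The main theorem and the examples follow in section \ref{secmain}.

\subsection{The core of a stratum}\label{seccore}
\begin{defrem}\label{core}
A) Put $q(t):=\binom{t+n}{n}-p(t)$. Choose $d\geq2$ so large that every ideal sheaf with Hilbert polynomial $q$ is $(d-1)$-regular \cite{Go1978}. Then $\bar h^0_x(m)=q(m)$ for all $x\in\Hilb^p_K$ and $m\geq d-1$. Sending $x$ to the part $V$ of degree $d$ of its saturated ideal embeds $\Hilb^p_K$ as a closed subscheme into the Grassmannian of $q(d)$-dimensional subspaces of $S_d$. The image consists of those $V$ for which $\langle V\rangle_S$ has Hilbert polynomial $q$. We identify $x$ with $V$ and denote its saturated ideal by $I_V=\langle V\rangle_S^{\mathrm{sat}}$.

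Since $X_n^{d-j}(I_V)_j\subset V\cap F_j$, we have
\begin{equation}\label{ineq}
\bar h^0_V(j)\leq\phi_V(j)\leq\psi_V(j)\qquad(0\leq j\leq d).
\end{equation}
The first inequality is an equality if $X_n$ is a non-zerodivisor modulo $I_V$.

B) Let $Z^+\subset\Hilb^p_K$ be defined by the lower bounds in \eqref{stratum} alone. By semicontinuity it is closed. Put $\beta(j):=\min\{g(j),\dim S_j\}$ for $0\leq j\leq d-2$, and $\beta(j):=q(j)$ for $j\in\{d-1,d\}$. As $Z\neq\emptyset$, we have
$$Z=\{V\in Z^+\mid\bar h^0_V(j)\leq\beta(j)\text{ for }0\leq j\leq d\},$$
which is open in $Z^+$. Both $Z$ and $Z^+$ are invariant under $\Gl(S_1)$. The \emph{core} of $Z$ is
$$Y:=\{V\in Z^+\mid\psi_V\leq\beta\}.$$
It is projective, and by \eqref{ineq} it is contained in $Z$. It is invariant under the elements of $\Gl(S_1)$ which preserve $R_1$, because these preserve all $F^j$.
\end{defrem}

\begin{lemma}\label{Yst}
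Let $Y^{\mathrm{st}}$ be the set of stable subspaces belonging to $Y$. If $Y^{\mathrm{st}}\neq\emptyset$, then $Y^{\mathrm{st}}=W(q(d),\alpha,\beta)$ for some function $\alpha$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of all stable $V\subset S_d$ with $\dim V=q(d)$ and $\phi_V(d-1)=\psi_V(d-1)=q(d-1)$. By \eqref{ineq} it contains $Y^{\mathrm{st}}$.

Let $V\in\mathcal V$. Then $V=(V\cap F_{d-1})\oplus\Lambda$ with $\Lambda:=V\cap R_d$. By stability, $\Lambda$ is spanned by the $q(d)-q(d-1)$ largest monomials of $R_d$. So it does not depend on $V$. If $u\in\supp V$ has level $<d$ and $i<n$, then $X_iu/X_n\succ u$, whence $X_iu\in X_nV$. Therefore $S_1V=X_nV\oplus R_1\Lambda$, and by induction
\begin{equation}\label{growth}
S_{m+1}V=X_nS_mV\oplus R_{m+1}\Lambda\qquad\text{for all }m\in\N.
\end{equation}
We draw three conclusions.

First, the Hilbert function of $\langle V\rangle_S$ is the same for all $V\in\mathcal V$. Since $\mathcal V$ meets $\Hilb^p_K$, it is contained in it.

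Secondly, $X_n$ is a non-zerodivisor modulo $\langle V\rangle_S$ in degrees $\geq d$, hence modulo $I_V$. So $\bar h^0_V=\phi_V$ on $\{0,\dots,d\}$.

Thirdly, \eqref{growth} also holds with $\Lambda$ in place of $V$. So $\langle V\rangle_S/\langle\Lambda\rangle_S$ has dimension $q(d-1)$ in each degree $\geq d$. Let $\mathcal L$ be the ideal sheaf of $\langle\Lambda\rangle_S$. Then $\mathcal Q:=\cJ^{(V)}/\mathcal L$ has finite length $q(d-1)$. The exact sequences
$$0\to\mathcal L\to\cJ^{(V)}\to\mathcal Q\to0,\qquad0\to\mathcal Q\to\cO/\mathcal L\to\cF^{(V)}\to0$$
show that the functions $h^i_V$ for $i\geq0$, $\bar h^i_V$ for $i\geq2$, and $\bar h^1_V-\bar h^0_V$ do not depend on $V\in\mathcal V$.

Outside $\{0,\dots,d\}$ the function $\bar h^0_V$ does not depend on $V$ either. So on $\mathcal V$, each lower bound in \eqref{stratum} is either a lower bound on a value of $\phi_V$ or independent of $V$. The bounds of the second kind hold, because $Y^{\mathrm{st}}\neq\emptyset$. Thus $\mathcal V\cap Z^+=\{V\in\mathcal V\mid\phi_V\geq\alpha\}$ for some $\alpha$, and we may take $\alpha(d-1)=q(d-1)$. Then $W(q(d),\alpha,\beta)\subset\mathcal V$, and the claim follows.
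\end{proof}

\begin{proposition}\label{Y}
If $Y\neq\emptyset$, then $Y$ is $1$-connected.
\end{proposition}

\begin{proof}
For $\Sigma\subset\Theta$ let $Y_\Sigma:=\{V\in Y\mid\Sigma V\subset V\}$. This is a closed subset of $Y$, and it depends only on the finitely many elements of $\Sigma$ of order at most $d$. We have $Y_\emptyset=Y$, and $Y_\Theta=Y^{\mathrm{st}}$ by Lemma \ref{ops}~c). We claim that one gets from $Y_\emptyset$ to $Y_\Theta$ by passing finitely many times to the fixed points of an action of $\Ga$. The proposition then follows from Corollary \ref{horrocks}, Lemma \ref{Yst} and Proposition \ref{W}.

We add the operators in the order of \ref{order}. There are two kinds of steps.

Let $\Sigma$ consist of all operators of index $<j$. The substitutions $X_i\mapsto X_i+t_iX_j$ for $i>j$ define an action of $\Ga^{n-j}$ on $Y$. By Taylor's formula they are given by
$$\tau_t=\sum_bt^b\,X_j^{|b|}\partial^{[b]}.$$
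For $\eta\in\Sigma$, the operator $\tau_t^{-1}\eta\tau_t$ acts on $S_d$ as an element of $\langle\Sigma\rangle$, by Lemma \ref{ops}~a). So the action preserves $Y_\Sigma$. As $K$ is infinite, the fixed points are those $V\in Y_\Sigma$ which are invariant under all translation operators of index $j$. We reach them in $n-j$ steps, one for each factor $\Ga$.

Now let $\theta$ be an operator of order at most $d$ which is not a translation operator, and let $V\in Y_{\Sigma(\theta)}$. By Propositions \ref{action} and \ref{cohomology}, $V_t=(1+t\theta)V$ is a point of $\Hilb^p_K$ with the same functions $h^i$ and $\bar h^i$ as $V$. Moreover $\psi_{V_t}=\psi_V$, because $1+t\theta$ preserves all $F^l$. So $V_t\in Y$. By Proposition \ref{action}, $(t,V)\mapsto V_t$ is an action of $\Ga$ on $Y_{\Sigma(\theta)}$. Its set of fixed points is $Y_{\Sigma(\theta)\cup\{\theta\}}$.
\end{proof}

\subsection{From the core to the stratum}\label{secpass}
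We move the points of $Z$ into $Y$ by coordinate changes which degenerate to a matrix of rank $n$.

\begin{defrem}
Call a non-zero $\ell\in S_1$ \emph{good} for $V\in Z$ if $\dim(V\cap\ell^{d-j}S_j)\leq\beta(j)$ for $0\leq j\leq d$. This is an open condition on $(V,\ell)$. Non-zerodivisors modulo $I_V$ are good for $V$, so good forms exist.

Let $\PP$ be the projective space of lines in $\End(S_1)$. It contains $\PGl:=\PGl(S_1)$ as the complement of the determinant hypersurface, which is irreducible. Let $\Omega\subset Z\times\PP$ be the set of pairs $(V,\gamma)$ such that $\gamma$ is invertible or its kernel is a line spanned by a form which is good for $V$. Then $\Omega$ is open, and its complement meets each $\{V\}\times\PP$ in codimension at least two.

Let $\Delta\subset\Omega$ be the closed subset where $\gamma(S_1)=R_1$. It is open in $Z\times\PP(\Hom(S_1,R_1))$ and maps onto $Z$.
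\end{defrem}

\begin{lemma}\label{limit}
Let $O$ be the local ring of a point $0$ on a smooth curve. Let $(V,\gamma)$ be an $O$-valued point of $\Omega$ with $\det\gamma\neq0$. Then the limit of $\gamma V$ at $0$ lies in $Z$. If $(V(0),\gamma(0))\in\Delta$, the limit lies in $Y$.
\end{lemma}

\begin{proof}
This is clear if $\gamma(0)$ is invertible. Otherwise write $\gamma=\gamma_1\lambda\gamma_2$ in Smith normal form. Here $\gamma_1$ and $\gamma_2$ are invertible over $O$, and $\lambda$ fixes $X_0,\dots,X_{n-1}$ and multiplies $X_n$ by an element of valuation $\nu>0$. Put $U:=\gamma_2V$. Then $X_n$ is good for $U(0)$, that is, $\phi_{U(0)}\leq\beta$.

We show that the limit $U_0$ of $\lambda U$ lies in $Y$. It lies in the closed set $Z^+$. Fix $j$, and choose a direct summand $U'\subset U$ whose fibre $U'(0)$ is a complement of $U(0)\cap F_j$ in $U(0)$. Every $f\in U'$ with $f(0)\neq0$ has a unit coefficient at some monomial of level $>j$. In $\lambda f$ this coefficient has valuation at most $(d-j-1)\nu$, whereas all coefficients at monomials of level $\leq j$ have valuation at least $(d-j)\nu$. So the limit of $\lambda U'$ is contained in $F^j$. Hence $\psi_{U_0}(j)\leq\phi_{U(0)}(j)\leq\beta(j)$, as required.

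The limit of $\gamma V$ is $\gamma_1(0)U_0$, which lies in $Z$. The image of $\gamma(0)$ is $\gamma_1(0)R_1$. If it equals $R_1$, then $\gamma_1(0)$ preserves $Y$.
\end{proof}

\begin{proposition}\label{coretoZ}
The stratum $Z$ is $1$-connected.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $B$ be a smooth connected variety and $\xi:B\to Z$ a morphism. Let $\Omega_B,\Delta_B\subset B\times\PP$ be the preimages of $\Omega$ and $\Delta$. Take the closure in $\Omega_B\times\Hilb^p_K$ of the graph of
$$B\times\PGl\to Z,\qquad(y,\gamma)\mapsto\gamma\,\xi(y),$$
and let $\Gamma_B$ be its normalization. Denote the projections by $\rho:\Gamma_B\to\Omega_B$ and $\mu:\Gamma_B\to\Hilb^p_K$, and put $D_B:=\rho^{-1}(\Delta_B)$. Every point of $\Gamma_B$ lies on an irreducible curve which meets $B\times\PGl$. So Lemma \ref{limit} gives
$$\mu(\Gamma_B)\subset Z,\qquad\mu(D_B)\subset Y.$$
Taking for $B$ a point of $Z$, we see that $Y\neq\emptyset$ and that every point of $Z$ is connected to $Y$ within $Z$. By Proposition \ref{Y}, $Y$ is $1$-connected. Hence $Z$ is connected.

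The morphism $\rho$ is proper and birational onto a smooth variety. So it has connected fibres, and it is an isomorphism outside a closed subset of $\Omega_B$ of codimension at least two. Thus $\Gamma_B$ has a dense open subset which contains $B\times\PGl$ and is the complement of a subset of codimension at least two in $B\times\PP$. By Remark \ref{facts}~A), the section $y\mapsto(y,1)$ of $\Gamma_B\to B$ induces a surjection on $\pi_1$. Being a section, it induces an isomorphism.

\emph{Step 2.} Let $\widetilde Z\to Z$ be a covering. The preimage of $Y$ is a disjoint union of copies of $Y$, which we call \emph{sheets}. Let $\widetilde B$ be a connected component of $B\times_Z\widetilde Z$, and put $\widetilde\Gamma:=\Gamma_B\times_B\widetilde B$. By Step 1, the section $\widetilde B\to\widetilde\Gamma$ induces an isomorphism on $\pi_1$. So the map $\widetilde B\to\widetilde Z$ extends uniquely to a lifting $\widetilde\mu:\widetilde\Gamma\to\widetilde Z$ of $\mu$.

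The space $\Delta_B\times_B\widetilde B$ is the complement of a proper closed algebraic (respectively analytic) subset in $\widetilde B\times\PP(\Hom(S_1,R_1))$, so it is connected. The space $D_B\times_B\widetilde B$ maps onto it properly with connected fibres, so it is connected too. Its image under $\widetilde\mu$ therefore lies in a single sheet, which we denote by $\sigma(\widetilde B)$.

Taking for $B$ a point, we obtain a sheet $\sigma(\tilde x)$ for each $\tilde x\in\widetilde Z$. Two different points over the same point of $Z$ give liftings which differ everywhere. So $\sigma$ is injective on each fibre of $\widetilde Z\to Z$.

\emph{Step 3.} Let $\tilde y\in\widetilde B$ have the images $y\in B$ and $\tilde x\in\widetilde Z$. We claim that $\sigma(\tilde x)=\sigma(\widetilde B)$. Let $\Gamma'$ be the normalization of the closure of $\{y\}\times\PGl$ in $\Gamma_B$. It is irreducible and maps onto $\Omega_{\{y\}}$. It maps to $\Gamma_{\{y\}}$, and also to the fibre of $\widetilde\Gamma$ over $\tilde y$. This gives two liftings of $\Gamma'\to Z$. Both take the value $\tilde x$ at $\gamma=1$, so they coincide. Evaluating them at a point over $\Delta_{\{y\}}$ proves the claim.

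\emph{Step 4.} By Step 3, $\sigma$ is constant on the image of each $\widetilde B$. It follows that $\sigma$ is constant on the connected components of $\widetilde Z$. Indeed, in the \'etale case two points of such a component are joined by a chain of irreducible closed curves. Each of these curves is the image of some $\widetilde B$, where $B$ is the normalization of its image in $Z$. In the topological case let $B$ run through resolutions of the irreducible components of $Z$. Then the images of the $\widetilde B$ form a locally finite closed cover of $\widetilde Z$.

By Step 2, a connected component of $\widetilde Z$ thus meets each fibre at most once. So the covering is trivial.
\end{proof}

\subsection{Simply connected subschemes of the Hilbert scheme}\label{secmain}
\begin{theorem}\label{main}
Let $K$ be any field, with algebraic closure $\overline K$. Let $p\in\mathbb Q[t]$, let $f_i,\bar f_i:\Z\to\N$ for $i\in\N$, and let $g:\Z\to\N\cup\{\infty\}$. Assume that
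$$Z=\{x\in\Hilb^p_K\mid h^i_x\geq f_i\text{ and }\bar h^i_x\geq\bar f_i\ \ \forall\,i\in\N,\quad\bar h^0_x\leq g\}$$
is not empty. Then $Z$ and $Z\times_K\overline K$ are connected, and the \'etale fundamental group of $Z\times_K\overline K$ is trivial. If $K=\C$, then $Z(\C)$ is connected and simply connected in the classical topology.
\end{theorem}

\begin{proof}
The functions $h^i_x$ and $\bar h^i_x$ are unchanged by field extensions. So $(Z\times_K\overline K)_{\mathrm{red}}$ is the stratum of $\Hilb^p_{\overline K}$ defined by the same bounds, and it maps onto $Z$. Now apply Proposition \ref{coretoZ}, for each of the two kinds of coverings.
\end{proof}

\begin{corollary}\label{cor}
Each of the following schemes is empty or $1$-connected:

a) the Hilbert scheme $\Hilb^p_K$;

b) the six strata of \cite[section 4.4]{F1}, including the two whose connectedness is left open there;

c) the Hilbert scheme \cite{HS} of homogeneous ideals with a given Hilbert function in a standard graded polynomial ring.
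\end{corollary}

\begin{proof}
Parts a) and b) are special cases of the theorem.

For c), take $R$ as the polynomial ring, and let $h$ be the Hilbert function of a homogeneous ideal of $R$. For each ideal $\ia\subset R$ with Hilbert function $h$, the ideal $\ia S$ is saturated and has Hilbert function $g(j):=\sum_{e\leq j}h(e)$. Consider the stratum $\bar h^0_x=g$, with $d$ large. By \eqref{ineq}, every $V$ in its core $Y$ satisfies $\bar h^0_V=\phi_V=\psi_V$ on $\{0,\dots,d\}$. So $V$ is the sum of its components of the various levels, and $I_V$ is generated by forms in $R$. Therefore $\ia\mapsto\bigoplus_{e\leq d}X_n^{d-e}\ia_e$ identifies the reduced Hilbert scheme in question with $Y$. Now apply Proposition \ref{Y}.
\end{proof}

\begin{remark}\label{pi2}
Let $K=\C$, and assume that $p$ is not the Hilbert polynomial of $\emptyset$ or of $\PP^n$. Then no $x\in Z$ is fixed by $\PGl$. A general line in $\PP$ lifts to $\Gamma_{\{x\}}$ and gives a non-constant morphism $\PP^1\to Z$. It has positive degree, so it is not null-homotopic. Thus $\pi_2(Z(\C))\neq0$.
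\end{remark}

The following examples show that the upper bound on $\bar h^0_x$ in Theorem \ref{main} has no analogue for the higher cohomology.

\begin{example}\label{ex1}
Let $1\leq i\leq n-2$. We find $p$ and $N$ such that the set $U:=\{x\in\Hilb^p_K\mid\bar h^i_x(N)=0\}$ is disconnected.

On $U$ the function $\sum_{l<i}(-1)^l\bar h^l_x(N)$ is locally constant. Indeed, locally the groups $H^l(\cJ^{(x)}(N))$ are the cohomology of the fibres of a finite complex $L^\bullet$ of free modules. On $U$, the ranks of the two differentials adjacent to $L^i$ add up to the rank of $L^i$. Being lower semicontinuous, both are locally constant. So it suffices to find two points of $U$ at which this function differs.

Put $N:=(i+2)2^{i+1}$ and
$$c(t):=\sum_{l=0}^{N-1}(l+1)t^l+\sum_{l=0}^{i+1}(i+2-l)2^{i+1}\,t^{N+l},\qquad c'(t):=c(t)+t^{N+1}(1-t)^i.$$
The coefficients of $c$ and $c'$ begin with $1,2,\dots,N$ and are non-negative and non-increasing afterwards. So both are Hilbert series of Artinian quotients of $K[X_0,X_1]$ by lexicographic ideals. These ideals define arithmetically Cohen-Macaulay schemes $C,C'\subset\PP^{i+2}\subset\PP^n$ of dimension $i$, whose Hilbert series differ by $t^{N+1}/(1-t)$.

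The ideal of $C$ contains a non-zero form of degree $N$. Choose a point $P$ at which it does not vanish. Then $C\cup\{P\}$ and $C'$ have the same Hilbert polynomial, and both satisfy $\bar h^l(N)=0$ for $1\leq l\leq i$. But their values $\bar h^0(N)$ differ by one.
\end{example}

\begin{example}\label{ex2}
For $n=3$, an upper bound on $\bar h^2_x$ cannot be allowed either. We use the classical curves of degree $9$ and genus $10$. Let $p=9t-9$ and
$$U:=\{x\in\Hilb^p_K\mid\bar h^0_x(5)\leq20,\ \bar h^2_x(-1)\leq18\}.$$
This set contains the smooth complete intersections of two cubics, which have $\bar h^0(2)=0$. It also contains the smooth curves of type $(3,6)$ on a smooth quadric. Since $\chi(\cJ^{(x)}(2))=1$, the closed conditions $\bar h^0_x(2)\geq1$ and $\bar h^2_x(2)\geq1$ cover $U$, and each of them holds somewhere on $U$. We show that they exclude each other, so that $U$ is disconnected.

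Let $C\in U$ lie on a quadric $Q$. From $\bar h^2(-1)=h^0(-1)+18$ we get $h^0(-1)=0$, so $C$ is a locally Cohen-Macaulay curve. From $\bar h^0(5)\leq20$ we see that every quintic containing $C$ is a multiple of $Q$. This rules out an irreducible cone $Q$, on which a curve of degree $9$ is linked to a line by a quintic.

Suppose that $Q=\ell\ell'$, possibly with $\ell=\ell'$. The ideal $(I_C:\ell)$ is the unit ideal or defines a locally Cohen-Macaulay curve in the plane $\ell'=0$. This curve must have degree at least $5$, for otherwise we get a quintic containing $C$ which is not a multiple of $Q$. So $C$ meets the plane $\ell'=0$ in degree at least $5$ and the plane $\ell=0$ in degree at most $4$. Exchanging $\ell$ and $\ell'$ gives a contradiction.

Hence $Q$ is smooth and $C$ has type $(3,6)$. Then $\bar h^2(2)=\dim H^2(\cO_Q(-1,-4))=0$.
\end{example}

\begin{question}
Is $\{x\in\Hilb^p_K\mid\bar h^{n-1}_x\leq f\}$ connected for every function $f$? The examples do not decide this, since the second one also bounds $\bar h^0_x$. For $n=3$ the question includes Hartshorne's problem on the connectedness of the Hilbert scheme of locally Cohen-Macaulay space curves \cite{H2001}. Our method does not settle it: the actions of section \ref{secaction} preserve all cohomological Hilbert functions, but these may jump at the fixed points.
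\end{question}

\end{document}
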